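\documentclass[nofootinbib,amsmath,amssymb,aps,pra,twocolumn]{revtex4}
\newcommand{\tr}{{\rm tr}}
\newcommand{\n}{\hat{n}}
\newcommand{\Prob}{{\rm Pr}}

\begin{document}

\title{Photon cooling beyond the mean: linear evolution heats the full counting statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear evolution of bosonic modes is known not to decrease the mean total photon number of a diagonal state. We show that this relation is a first-moment consequence of a law for the whole photon-counting distribution. Take thermal modes with arbitrary frequencies and temperatures, labeled from the least to the most occupied. For any linear evolution, the initial and final counts can be realized on one probability space so that, with probability one and for all $k$ at once, the first $k$ modes end with at least as many photons as they had. We find all diagonal states that obey this law, and all bounded counting observables that it constrains. Its entropic form says that linear evolution cannot bring one such state closer to another in any distance that satisfies data processing. This fixes the minimal distance between Gaussian states with given symplectic spectra. Nonlinear two-mode interactions with a Manley-Rowe invariant can reverse the law for the total photon number, at any coupling strength.
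\end{abstract}

\maketitle

\section{Introduction}

A cooling procedure is often judged by a probability: that of reaching the ground state, or of finding fewer photons than a given threshold. The mean photon number does not determine such probabilities. A process can raise the mean and still make low photon numbers more likely.

The known limits on cooling by linear (Gaussian) evolution refer to mean values, to covariance matrices, or to the entropy of one mode. Hovhannisyan, Stepanyan and Allahverdyan showed that the mean total photon number does not decrease if initially $\langle a_i\rangle=\langle a_ia_j\rangle=0$, and that nonlinear interactions can decrease it \cite{hsa}. Inequalities for symplectic eigenvalues extend this to the mean photon number of any subset of modes \cite{hiroshima,bj}. Related results give the least mean energy reachable by linear evolution \cite{brown,karen}, the limits of Gaussian algorithmic cooling \cite{serafini,png}, and laws for symplectic spectra under Gaussian measurements \cite{li}. Full photon distributions have been compared for single-mode channels \cite{jabbour,depalma}.

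Here we prove a no-cooling law for the joint distribution of photon counts in any number of modes. It holds for every linear evolution, including squeezing and displacement, and for a class of initial states that contains all products of thermal states. The mean-value law of Ref.~\cite{hsa} follows from it in full generality. The law is optimal in two respects: it holds for no other diagonal states, and it cannot be extended to other bounded functions of the counts. It is not a case of passivity, because nonlinear unitaries violate it. Its origin is algebraic: certain blocks of a linear evolution operator have low rank in the Fock basis.

Section \ref{lin} states and derives the law, and works out its consequences. Section \ref{ent} gives the entropic form and compares both forms with the second law. Section \ref{non} treats nonlinear cooling of two equilibrium modes and its coefficient of performance (COP). We summarize in Section \ref{sum}. Optimality is proved in the Appendix.

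\section{No cooling in distribution for linear interactions}
\label{lin}

\subsection{One mode}

Let one mode start in a diagonal state $\rho=\sum_\nu r_\nu|\nu\rangle\langle\nu|$ with $r_0\geq r_1\geq\dots$, and let $\rho'=U\rho\,U^\dagger$. Throughout the paper, primes refer to the final state. A projector of rank $m+1$ cannot collect more probability than the $m+1$ largest eigenvalues of $\rho'$ (Ky Fan's principle \cite{bhatia}). Hence the photon number $n$ obeys
\begin{equation}
\Prob'(n\leq m)\leq\Prob(n\leq m),\qquad m=0,1,\dots
\label{one}
\end{equation}
This is ordinary passivity \cite{passive}, and it holds for any unitary $U$.

The argument fails already for two equilibrium modes. If their frequencies satisfy $\omega_1>2\omega_2$, then $|0,2\rangle$ is more probable than $|1,0\rangle$. Exchanging these two vectors increases the probability of having at most one photon in total. So a many-mode version of (\ref{one}) has to rely on linearity.

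\subsection{Many modes}

\subsubsection{Linear evolution}

A unitary $U$ on $N$ modes is called linear if
\begin{equation}
U^\dagger a_iU={\sum}_{j=1}^N\big(S_{ij}a_j+R_{ij}a_j^\dagger\big)+f_i
\label{heis}
\end{equation}
with c-numbers $S_{ij}$, $R_{ij}$, $f_i$. The commutation relations give $SS^\dagger=I+RR^\dagger$, so $S$ is invertible. We use three standard facts \cite{folland}. The transformations (\ref{heis}) form a connected Lie group. Locally on this group, $U$ can be chosen strongly continuous. Finally, $U$ preserves the Schwartz space, so any polynomial in $a_i$ and $a_i^\dagger$ may be applied to $U|0\rangle$, where $|0\rangle$ is the vacuum.

\subsubsection{Ordering of photon patterns}

Photon counting yields a pattern $\nu=(\nu_1,\dots,\nu_N)$ of non-negative integers, with Fock vector $|\nu\rangle$. Define
\begin{gather}
s_k(\nu)=\nu_1+\dots+\nu_k,\\
\nu\preceq\mu\quad\Longleftrightarrow\quad s_k(\nu)\leq s_k(\mu)\ \text{ for } k=1,\dots,N.
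\label{order}
\end{gather}
The total photon number is $n=s_N$, with operator $\n=\sum_i\n_i$ and $\n_i=a_i^\dagger a_i$. The partial order (\ref{order}) is generated by the steps
\begin{equation}
\nu\to\nu+e_k-e_{k+1},\qquad k=1,\dots,N,
\label{step}
\end{equation}
where $e_k$ are unit vectors and $e_{N+1}\equiv0$. Step $k$ raises $s_k$ by one and leaves the other $s_j$ unchanged. To see that the steps suffice, let $\nu\preceq\mu$, $\nu\neq\mu$, and take the least $k$ with $s_k(\nu)<s_k(\mu)$. Then $\mu_k\geq1$, and undoing step $k$ on $\mu$ gives a pattern that is still $\succeq\nu$.

A function $F$ is {\it increasing} if $\nu\preceq\mu$ implies $F(\nu)\leq F(\mu)$. A set $B$ of patterns is a {\it lower set} if $\mu\in B$ and $\nu\preceq\mu$ imply $\nu\in B$. We write $|B|$ for its size and $P_B=\sum_{\nu\in B}|\nu\rangle\langle\nu|$ for its projector.

\subsubsection{Initial states}

We call a state {\it ordered} if
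\begin{equation}
\rho={\sum}_\nu r_\nu|\nu\rangle\langle\nu|,\qquad r_\nu\geq r_\mu\ \text{ for }\ \nu\preceq\mu.
\label{ordered}
\end{equation}
The main example is a product of thermal states,
\begin{equation}
\tau={\prod}_{i=1}^N(1-y_i)\,y_i^{\n_i},\qquad y_1\leq\dots\leq y_N<1,
\label{tau}
\end{equation}
where $y_i=e^{-\beta_i\omega_i}$ ($\hbar=1$) and the mean occupations are $\bar n_i=y_i/(1-y_i)$. Indeed, step $k$ multiplies $r_\nu$ by $y_k/y_{k+1}\leq1$, with $y_{N+1}\equiv1$. Vacuum modes are included by continuity. The inequalities in (\ref{tau}) only fix the labels of the modes, so frequencies and temperatures are arbitrary. Ordered states need not be Gaussian or uncorrelated; an example is $P_A/|A|$ for a finite lower set $A$.

\subsubsection{Increase of the photon counts}

Our main result is the following. {\it For every ordered state $\rho$, every linear $U$ and every lower set $B$,}
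\begin{equation}
\tr\big(U\rho\,U^\dagger P_B\big)\leq\tr\big(\rho P_B\big).
\label{main}
\end{equation}

There are two equivalent forms. For an increasing $F$, the sets $\{F\leq x\}$ are lower sets, and $\langle F\rangle=F(0)+\int_{F(0)}^\infty dx\,\Prob(F>x)$. Thus (\ref{main}) says that
\begin{equation}
\langle F\rangle'\geq\langle F\rangle\quad\text{for every increasing }F.
\label{mainF}
\end{equation}
By Strassen's theorem \cite{strassen}, two distributions on a countable partially ordered set satisfy (\ref{mainF}) if and only if they are the marginals of a random pair $(\nu,\nu')$ with $\nu\preceq\nu'$. So the initial and final counts admit a joint distribution for which, with probability one,
\begin{equation}
\nu'_1+\dots+\nu'_k\geq\nu_1+\dots+\nu_k\quad\text{for all }k.
\label{coupling}
\end{equation}
This joint distribution is generally not that of two successive measurements. Transitions that remove photons do occur, but they are always compensated by others.

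The Appendix proves two converses. {\it A diagonal state that obeys (\ref{main}) for all linear $U$ and all lower sets is ordered. A bounded function $F$ with $\langle F\rangle'\geq\langle F\rangle$ for all linear $U$ and all ordered states is increasing.}

\subsubsection{Derivation of inequality (\ref{main})}
\label{proof}

Call $U$ {\it generic} if all leading principal minors of $S$ are nonzero. The product of these minors is a real-analytic function on a connected group, and it equals $1$ at the identity. Its zero set therefore has no interior, and every linear $U$ is a strong limit of generic ones. Along such a limit $U\rho\,U^\dagger$ converges in trace norm. It is thus enough to prove (\ref{main}) for generic $U$.

For generic $U$, Gaussian elimination gives $LS^*=M$, where $^*$ is complex conjugation, $L$ is lower triangular, and $M$ is upper triangular with $M_{ii}\neq0$. Define
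\begin{equation}
c_i={\sum}_{j\leq i}L_{ij}a_j^\dagger.
\label{c}
\end{equation}
The adjoint of (\ref{heis}) yields
\begin{equation}
U^\dagger c_iU=\sum_{j\geq i}M_{ij}a_j^\dagger+\sum_j(LR^*)_{ij}a_j+(Lf^*)_i.
\label{cc}
\end{equation}
Thus $c_i$ creates photons only in modes $j\leq i$, while $U^\dagger c_iU$ creates them only in modes $j\geq i$. For each pattern $\lambda$ put
\begin{equation}
|v_\lambda\rangle=c_1^{\lambda_1}\cdots c_N^{\lambda_N}\,U|0\rangle.
\label{v}
\end{equation}
These vectors have three properties:
\begin{align}
\langle\mu|v_\lambda\rangle&=0\quad\text{unless }\lambda\preceq\mu,\label{p1}\\
\langle\nu|U^\dagger|v_\lambda\rangle&=0\quad\text{unless }\nu\preceq\lambda,\label{p2}\\
\langle\lambda|U^\dagger|v_\lambda\rangle&={\prod}_iM_{ii}^{\lambda_i}\sqrt{\lambda_i!}\neq0.\label{p3}
\end{align}

To get (\ref{p1}), note that the product in (\ref{v}) has $s_k(\lambda)$ factors $c_i$ with $i\leq k$. Each adds a photon to the first $k$ modes, and no factor removes a photon. Hence every Fock component $\mu$ of $|v_\lambda\rangle$ has $s_k(\mu)\geq s_k(\lambda)$.

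To get (\ref{p2}), write $U^\dagger|v_\lambda\rangle=\prod_i(U^\dagger c_iU)^{\lambda_i}|0\rangle$ and expand using (\ref{cc}). Only the $s_k(\lambda)$ factors with $i\leq k$ can add a photon to the first $k$ modes, and these modes start empty. Hence every component $\nu$ has $s_k(\nu)\leq s_k(\lambda)$.

Equality for all $k$ requires each factor with index $i$ to create a photon in a mode $j\leq i$. By (\ref{cc}) this means $j=i$. Exactly one term of the expansion does so, and it gives (\ref{p3}).

The vectors $|v_\lambda\rangle$ are linearly independent. Indeed, in a nontrivial finite combination choose a maximal $\lambda$ with nonzero coefficient; by (\ref{p2}, \ref{p3}) the overlap of the combination with $U|\lambda\rangle$ is nonzero.

Now let $A$ and $B$ be lower sets, with $A$ finite. By (\ref{p2}), the vectors $|v_\lambda\rangle$ with $\lambda\in A$ lie in the range of $UP_A$, whose dimension is $|A|$. Together with (\ref{p1}) this gives
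\begin{gather}
\{|v_\lambda\rangle\}_{\lambda\in A}\ \text{ is a basis of the range of }UP_A,\label{basis}\\
P_B|v_\lambda\rangle=0\quad\text{for }\lambda\notin B.\label{kill}
\end{gather}
Therefore
\begin{equation}
{\rm rank}\,(P_BUP_A)\leq|A\cap B|.
\label{rank}
\end{equation}
For a general unitary this rank can reach $\min(|A|,|B|)$. The singular values of $P_BUP_A$ do not exceed $1$, so the sum of their squares is at most the rank:
\begin{equation}
\tr\big(UP_AU^\dagger P_B\big)\leq|A\cap B|.
\label{overlap}
\end{equation}
Finally, an ordered state decomposes as
\begin{equation}
\rho=\int_0^1dx\,P_{A(x)},\qquad A(x)=\{\nu:\ r_\nu>x\},
\label{cake}
\end{equation}
where $A(x)$ is a finite lower set for each $x>0$. Since $\int_0^1dx\,|A(x)\cap B|=\sum_{\nu\in B}r_\nu$, integrating (\ref{overlap}) proves (\ref{main}).

A dimension count of the form (\ref{rank}) was obtained by Alhejji and Kelson-Packer \cite{alhejji} for tensor products of local unitaries in finite dimensions, with the componentwise order. They also use a basis adapted to two chains of subspaces. Their result does not cover (\ref{heis}), which entangles the modes; this is what the order (\ref{order}) and the vectors (\ref{v}) are needed for.

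\subsubsection{Total photon number for a wider class of states}

If only the total number is counted, condition (\ref{ordered}) can be relaxed. {\it Let $\rho$ be diagonal with $r_{\nu+e_i}\leq r_\nu$ for all $\nu$ and $i$. Then every linear $U$ gives}
\begin{equation}
\Prob'(n\leq m)\leq\Prob(n\leq m),\qquad m=0,1,\dots
\label{total}
\end{equation}
This class contains all ordered states and all products of passive single-mode states.

For the proof, take $c_i=\sum_jL_{ij}a_j^\dagger$ with $L=(S^*)^{-1}$. The only creation operator in $U^\dagger c_iU$ is now $a_i^\dagger$. Hence $U^\dagger|v_\lambda\rangle$ contains only patterns with $\nu_i\leq\lambda_i$ for all $i$, and it contains $|\lambda\rangle$ with amplitude $\prod_i\sqrt{\lambda_i!}$. So (\ref{basis}) holds for every finite $A$ that is closed under removing a photon, which includes the sets $A(x)$ of the present $\rho$. Each component of $|v_\lambda\rangle$ has at least $s_N(\lambda)$ photons, so (\ref{kill}) holds for $B=\{s_N\leq m\}$. Equations (\ref{rank})--(\ref{cake}) then give (\ref{total}).

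For centered classical Gaussian fields, the total intensity is a weighted sum of independent variables. Stochastic orderings of such sums were derived by other means in Ref.~\cite{yu}.

\subsection{Consequences}

\subsubsection{Mean values and Bose entropy}

Consider any state with $\langle a_i\rangle=\langle a_ia_j\rangle=0$ and finite mean photon number, as in Ref.~\cite{hsa}. Let $\bar n_1\leq\dots\leq\bar n_N$ be the eigenvalues of the matrix $\langle a_i^\dagger a_j\rangle$. This state has the same first and second moments as $V\tau V^\dagger$, where $\tau$ is given by (\ref{tau}) and $V$ is linear with $R=f=0$. The final means depend on these moments only. A permutation of the modes is also linear, so (\ref{mainF}) with $F=s_k$ gives
\begin{equation}
{\sum}_{i\in{\cal I}}\langle\n_i\rangle'\geq\bar n_1+\dots+\bar n_k
\label{means}
\end{equation}
for every set ${\cal I}$ of $k$ modes. The case $k=N$ is the law of Ref.~\cite{hsa}. The general case is the known inequality of Refs.~\cite{hiroshima,bj}.

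Relation (\ref{means}) implies $\sum_ig(\langle\n_i\rangle')\geq\sum_ig(\bar n_i)$ for any increasing concave $g$ \cite{marshall}. When $\langle a_i^\dagger a_j\rangle$ is diagonal, the Bose entropy therefore does not decrease under any linear evolution. Ref.~\cite{hsa} obtained this under a superstochasticity assumption, which by Ref.~\cite{bj} always holds.

The mean-value inequalities do not imply (\ref{main}). Take two equilibrium modes with $\omega_1>2\omega_2$, and perform the exchanges $|0,2\rangle\leftrightarrow|1,0\rangle$ and $|0,3\rangle\leftrightarrow|l,l\rangle$. For large $l$ both mean occupations grow, so (\ref{means}) holds. Yet $\Prob(n\leq1)$ grows by $r_{02}-r_{10}>0$. Hence (\ref{main}) detects nonlinear processes that (\ref{means}) misses.

\subsubsection{Baths, noise and rare fluctuations}

Since (\ref{main}) is linear in the final state, it also holds for random mixtures of linear evolutions. This includes photon counting at intermediate times with the result discarded, which is an average over phase shifts. Any finite collection of thermal bath modes can be included among the $N$ modes.

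For any such process that starts from (\ref{tau}), and any set ${\cal I}$ of $k$ modes,
\begin{equation}
\Prob'\Big({\sum}_{i\in{\cal I}}\nu_i\leq m\Big)\leq\Prob(s_k\leq m).
\label{sub}
\end{equation}
A permutation of the modes attains this bound for all $m$ at once. Swapping with the least occupied mode is known to minimize the mean occupation of one target mode \cite{png}. By (\ref{sub}), swapping is optimal for any number of target modes and any photon-number threshold.

Let $\bar n=\sum_i\bar n_i$ and $\Sigma=\sum_i\bar n_i(1+\bar n_i)$ be the mean and the variance of $n$ in the state (\ref{tau}). For $\theta\geq0$,
\begin{equation}
\ln\tr\big(\tau e^{-\theta\n}\big)\leq-\theta\bar n+\theta^2\Sigma/2.
\label{cum}
\end{equation}
Indeed, the two sides and their first derivatives agree at $\theta=0$, and the second derivative of the left side is $\sum_iy_ie^{-\theta}/(1-y_ie^{-\theta})^2\leq\Sigma$. Combining (\ref{total}) with Markov's inequality at $\theta=x/\Sigma$, we find for $x>0$
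\begin{equation}
\Prob'(n\leq\bar n-x)\leq e^{-x^2/(2\Sigma)}.
\label{tail}
\end{equation}
Only the initial variance enters here, although squeezing can make the final variance arbitrarily large.

\subsubsection{Optimal linear cooling of a Gaussian state}

By Williamson's theorem, every Gaussian state is $\gamma=V\tau V^\dagger$, with $V$ linear and $\tau$ as in (\ref{tau}). The numbers $\bar n_i+\frac12$ are the symplectic eigenvalues of $\gamma$ \cite{weedbrook}. Let $H=\sum_i\omega_i\n_i$ with $\omega_1\geq\dots\geq\omega_N>0$. Then $H=\sum_k(\omega_k-\omega_{k+1})s_k$, with $\omega_{N+1}\equiv0$, is increasing. Applying (\ref{main}) to $UV$ gives, for every $E$,
\begin{equation}
\max_{U\ {\rm linear}}\Prob_{U\gamma U^\dagger}(H\leq E)=\Prob_\tau(H\leq E).
\label{energy}
\end{equation}
The choice $U=V^\dagger$ was known to minimize the mean energy \cite{brown,karen}. We see that it minimizes the average of every non-decreasing function of the energy.

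\subsubsection{Fermions}

For fermions the mean-value law fails in general \cite{hsa}, but (\ref{main}) survives. Restrict the patterns to $\{0,1\}^N$, and let $U$ be generated by quadratic Hamiltonians. Then (\ref{heis}) holds with $f=0$, and the group is again connected. The argument of Section \ref{proof} only counts creation operators, so it applies unchanged, up to a sign in (\ref{p3}). The ordered states now include independent modes with occupations $\bar n_1\leq\dots\leq\bar n_N\leq\frac12$.

\section{Entropic formulation}
\label{ent}

\subsection{Distance between ordered states}

One may also define cooling as an approach to a colder reference state $\sigma$. Linear evolution cannot achieve this either. {\it Let $\rho=\sum_\nu r_\nu|\nu\rangle\langle\nu|$ and $\sigma=\sum_\nu w_\nu|\nu\rangle\langle\nu|$ be ordered, and let $U$ be linear. Then there are operators $E_\nu\geq0$ with $\sum_\nu E_\nu=1$ such that}
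\begin{equation}
\tr\big(E_\nu U\rho\,U^\dagger\big)=r_\nu,\qquad\tr\big(E_\nu\sigma\big)=w_\nu.
\label{povm}
\end{equation}
Measuring $\{E_\nu\}$ and preparing $|\nu\rangle$ defines a channel that returns $U\rho\,U^\dagger$ to $\rho$ and leaves $\sigma$ fixed. Consequently,
\begin{equation}
{\cal D}\big(U\rho\,U^\dagger\,\|\,\sigma\big)\geq{\cal D}\big(\rho\,\|\,\sigma\big)
\label{dist}
\end{equation}
for every ${\cal D}$ that does not increase under quantum channels. Examples are the trace distance, the Bures distance and the relative entropy.

Now take two Gaussian states $\gamma_j=V_j\tau_jV_j^\dagger$, $j=1,2$, with $\tau_j$ as in (\ref{tau}). Any such ${\cal D}$ is unitarily invariant, so (\ref{dist}) with $U=V_2^\dagger V_1$ gives
\begin{equation}
{\cal D}(\gamma_1\|\gamma_2)\geq{\cal D}(\tau_1\|\tau_2).
\label{gauss}
\end{equation}
Equality holds for $V_1=V_2$, so this is the exact minimum for given symplectic spectra. For example, if $\bar n_i$ and $\bar m_i$ are the occupations of $\tau_1$ and $\tau_2$, both in ascending order, the fidelity satisfies
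\begin{equation}
\big\|\sqrt{\gamma_1}\sqrt{\gamma_2}\big\|_1\leq\prod_{i=1}^N\frac{1}{\sqrt{(1+\bar n_i)(1+\bar m_i)}-\sqrt{\bar n_i\bar m_i}}.
\end{equation}
The corresponding problem for all unitaries is solved by sorting the eigenvalues of the two density matrices \cite{markham}. That solution generally differs from (\ref{gauss}), because $\tau_1$ and $\tau_2$ rank the Fock vectors differently.

\subsection{Derivation of relations (\ref{povm})}

Let $U$ first be generic. For a set $X$ of patterns, let $Q_X$ project onto the closed span of $\{|v_\lambda\rangle\}_{\lambda\in X}$, with $|v_\lambda\rangle$ defined by (\ref{c}, \ref{v}). Take a finite $X$ and a finite lower set $A$. By (\ref{basis}), the ranges of $Q_X$ and $UP_AU^\dagger$ share a subspace of dimension $|X\cap A|$. By (\ref{kill}), the rank of $P_AQ_X$ is at most $|X\cap A|$. Hence
\begin{equation}
\tr\big(Q_XUP_AU^\dagger\big)\geq|X\cap A|\geq\tr\big(Q_XP_A\big).
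\end{equation}
Using (\ref{cake}) for $\rho$ and for $\sigma$, we get
\begin{equation}
\tr(Q_X\rho')\geq\sum_{\nu\in X}r_\nu,\qquad\tr(Q_X\sigma)\leq\sum_{\nu\in X}w_\nu.
\label{test}
\end{equation}
This pair of estimates parallels Wielandt's proof of Lidskii's inequalities \cite{bhatia}. It extends to infinite $X$, because $Q_X$ is the strong limit of the projectors for finite sets increasing to $X$.

For rational $t\geq0$ put $X_t=\{\nu:r_\nu>tw_\nu\}$. These sets are nested, so the projectors $Q_{X_t}$ commute. They have a joint spectral measure $\Pi$ on a countable product of copies of $\{0,1\}$. Let $\pi_1$ and $\pi_2$ be its outcome distributions in the states $\rho'$ and $\sigma$. By (\ref{test}),
\begin{equation}
\sup_Y\big[\pi_1(Y)-t\,\pi_2(Y)\big]\geq{\sum}_\nu\max(r_\nu-tw_\nu,0),
\label{black}
\end{equation}
where $Y$ runs over events. Both sides are continuous in $t$, so (\ref{black}) holds for all $t\geq0$.

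Blackwell's theorem for pairs of distributions \cite{blackwell} states that (\ref{black}) for all $t\geq0$ is equivalent to the existence of a Markov kernel $\kappa(\nu|x)$ that maps $\pi_1$ to $r$ and $\pi_2$ to $w$. Then $E_\nu=\int\kappa(\nu|x)\,\Pi(dx)$ satisfies (\ref{povm}).

For arbitrary linear $U$, take generic $U_j\to U$ and the corresponding operators $E_\nu^{(j)}$. The unit ball of operators on a separable Hilbert space is weak-$*$ sequentially compact. Along a diagonal subsequence, $E_\nu^{(j)}\to E_\nu$ for every $\nu$, with $E_\nu\geq0$ and $\sum_\nu E_\nu\leq1$. Relations (\ref{povm}) pass to the limit, since $U_j\rho\,U_j^\dagger\to\rho'$ in trace norm. The remainder $1-\sum_\nu E_\nu$ then has zero mean in both $\rho'$ and $\sigma$, and we add it to $E_0$. This completes the proof.

\subsection{Comparison with the second law}

Thomson's formulation of the second law says that no unitary lowers the mean energy of a passive state \cite{passive}. It requires the probabilities to decrease along the total order set by the energy. Relation (\ref{main}) admits fewer unitaries, but it requires a decrease only along the partial order (\ref{order}). It therefore covers modes at different temperatures, which are generally not passive. It also constrains all the sums $s_k$ jointly.

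Relation (\ref{dist}) shows that linear heating is an entropic law. For the relative entropy $S(\rho\|\sigma)=\tr[\rho(\ln\rho-\ln\sigma)]$, a reference state $\sigma\propto e^{-\theta\n}$ and finite $\langle\n\rangle$, it reduces to $\langle\n\rangle'\geq\langle\n\rangle$. For $\sigma\propto e^{-\beta H}$, with $H$ as in (\ref{energy}), it says that no free energy built from a monotone R\'enyi divergence \cite{brandao} can be lowered. Unlike (\ref{main}), relation (\ref{dist}) does not extend to mixtures of linear evolutions, since noise can bring $\rho$ closer to a hotter $\sigma$.

\section{Cooling in distribution for nonlinear interactions}
\label{non}

\subsection{Two equilibrium modes}

Consider two modes in equilibrium at inverse temperature $0<\beta<\infty$, with $\alpha=\omega_2/\omega_1<1$. Choose coprime positive integers with $\alpha<p/q<1$. Let $U$ be any unitary that conserves the Manley-Rowe invariant $q\n_1+p\n_2$, for instance one generated by
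\begin{equation}
\omega_1\n_1+\omega_2\n_2+g(t)\big(a_1^{\dagger p}a_2^q+a_1^pa_2^{\dagger q}\big).
\label{ham}
\end{equation}
The case $p=1$, $q=2$ is the $\chi^{(2)}$ interaction in the rotating-wave approximation. Ref.~\cite{hsa} found that it lowers the mean photon number to second order in $g$. Couplings of this type were also studied for heat engines \cite{chesi} and for cooling one mode \cite{png}.

An elementary argument gives a statement valid at all times and couplings. Each eigenspace of the invariant is spanned by a finite chain of patterns with increment $(p,-q)$. Along the chain $r_\nu$ strictly decreases, because $p\omega_1>q\omega_2$. The number $n$ also strictly decreases, because $p<q$. Hence the patterns with $n>m$ carry the largest probabilities of the chain. Ky Fan's principle, applied to each chain, gives
\begin{equation}
\Prob'(n\leq m)\geq\Prob(n\leq m)\quad\text{for all }m.
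\label{cool}
\end{equation}
This is the reverse of (\ref{total}). Equality for all $m$ forces $U$ to preserve the span of each initial segment of each chain, and then $\rho'=\rho$. So $\Delta n\equiv\langle\n\rangle'-\langle\n\rangle<0$ whenever the state changes.

Apply such a $U$ to each of $J$ independent pairs of modes. By the law of large numbers, the total count ends below $J(\bar n-|\Delta n|/2)$ with probability tending to one. For any linear evolution of all $2J$ modes, (\ref{tail}) bounds the same probability by $e^{-J(\Delta n)^2/(8\Sigma)}$. Here $\bar n$ and $\Sigma$ refer to one pair.

\subsection{Coefficient of performance}

The COP is $K=-\omega_1\Delta n/W$, where $W=\omega_1\Delta n_1+\omega_2\Delta n_2$ is the work. Ref.~\cite{hsa} left open whether $K$ obeys a Carnot-type bound. The conservation law gives $q\Delta n_1+p\Delta n_2=0$, so
\begin{equation}
K=\frac{1-p/q}{p/q-\alpha}.
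\end{equation}
This diverges as $p/q$ decreases to $\alpha$. Hence no finite bound in terms of $\omega_1$, $\omega_2$ and $\beta$ alone exists.

There is instead a trade-off with the amount of cooling. For any unitary, $\beta W=S(\rho'\|\rho)$. Let $\rho_\theta\propto\rho\,e^{-\theta\n}$ with $\theta\geq0$. The inequality $S(\rho'\|\rho_\theta)\geq0$ and (\ref{cum}) give $\beta W\geq-\theta\Delta n-\theta^2\Sigma/2$. For $\Delta n<0$ we set $\theta=|\Delta n|/\Sigma$ and obtain
\begin{equation}
K\,|\Delta n|\leq2\beta\omega_1\Sigma.
\end{equation}

\section{Summary}
\label{sum}

We showed that linear evolution of an ordered state cannot increase the probability of any lower set of photon patterns; see (\ref{main}) and (\ref{coupling}). For thermal modes this excludes cooling at every photon-number threshold. The earlier relations for the mean photon number and the Bose entropy follow by taking first moments. The same construction shows that linear evolution cannot bring one ordered state closer to another, and it yields the minimal distance (\ref{gauss}) between Gaussian states. Nonlinear interactions of the form (\ref{ham}) reverse the inequality for the total photon number at every threshold.

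Our results concern finitely many modes, and they do not cover post-selection or feedback. We characterized the states that obey (\ref{main}) only among diagonal states. We also did not determine which of the final distributions allowed by (\ref{main}) can be reached.

\appendix

\section{Optimality of inequality (\ref{main})}

Fix $k$ and two patterns $\nu$ and $\nu^+=\nu+e_k-e_{k+1}$. Since the steps (\ref{step}) generate the order, it suffices to derive $r_{\nu^+}\leq r_\nu$ for the first converse, and $F(\nu^+)\geq F(\nu)$ for the second.

Let $U=e^{-i\theta h}$, where $h=a_k^\dagger a_{k+1}+a_{k+1}^\dagger a_k$ if $k<N$, and $h=a_N^\dagger+a_N$ if $k=N$. This evolution is linear and conserves every $s_j$ with $j\neq k$. The matrix element $h_{\lambda\mu}=\langle\lambda|h|\mu\rangle$ is nonzero exactly when $\lambda$ and $\mu$ differ by step $k$. Fock vectors lie in the domain of all powers of $h$, so for any bounded function $G$
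\begin{multline}
{\sum}_\lambda G(\lambda)\,|\langle\lambda|U^{\pm1}|\mu\rangle|^2=G(\mu)\\
+\theta^2{\sum}_\lambda|h_{\lambda\mu}|^2\big[G(\lambda)-G(\mu)\big]+{\cal O}(\theta^3).
\label{exp}
\end{multline}
When (\ref{exp}) is summed over $\mu$ in a finite set, the terms of order $\theta^2$ with $\lambda$ in that set cancel in pairs.

Define
\begin{align}
Z&=\{\mu:\ s_j(\mu)\leq s_j(\nu)\text{ for all }j\neq k\},\nonumber\\
C&=\{\mu:\ s_j(\mu)=s_j(\nu)\text{ for all }j\neq k\},\nonumber\\
C_-&=\{\mu\in C:\ s_k(\mu)\leq s_k(\nu)\},
\end{align}
and $B=(Z\setminus C)\cup C_-$. A pattern below an element of $Z\setminus C$ lies in $Z\setminus C$. A pattern below an element of $C_-$ lies in $C_-$ or in $Z\setminus C$. So $B$ is a lower set. The projector $P_{Z\setminus C}$ commutes with $U$. The set $C_-$ is finite, and the only nonzero matrix element of $h$ leading out of it is $h_{\nu^+\nu}$.

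\subsection{States}

For a diagonal state $\rho$, sum (\ref{exp}) with $G(\lambda)=r_\lambda$ over $\mu\in C_-$:
\begin{equation}
\tr\big[(\rho'-\rho)P_B\big]=\theta^2|h_{\nu^+\nu}|^2\,(r_{\nu^+}-r_\nu)+{\cal O}(\theta^3).
\end{equation}
Thus (\ref{main}) requires $r_{\nu^+}\leq r_\nu$.

\subsection{Observables}

Let $F$ be bounded, with $\langle F\rangle'\geq\langle F\rangle$ for all ordered states and all linear evolutions. For $m>s_N(\nu)$ the set $B_m=B\cap\{s_N\leq m\}$ is a finite lower set, so $P_{B_m}/|B_m|$ is ordered. Summing (\ref{exp}) with $G=F$ over $B_m$ and letting $\theta\to0$, we get
\begin{equation}
|h_{\nu^+\nu}|^2\big[F(\nu^+)-F(\nu)\big]+b_m\geq0,
\label{bm}
\end{equation}
where $b_m$ collects the transitions from $s_N=m$ to $s_N=m+1$. For $k<N$ there are none, and $F(\nu^+)\geq F(\nu)$ follows.

For $k=N$,
\begin{equation}
b_m={\sum}_\xi(m-|\xi|+1)\big[F_\xi(m+1)-F_\xi(m)\big].
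\end{equation}
Here $\xi$ runs over the finitely many values of $(\mu_1,\dots,\mu_{N-1})$ that occur in $Z\setminus C$, $|\xi|$ is the sum of its entries, and $F_\xi(m)=F(\xi,m-|\xi|)$. The factors $(m-|\xi|+1)/m$ are monotone and bounded in $m$, and $F$ is bounded. Summation by parts shows that the partial sums of $\sum_mb_m/m$ are bounded. Now divide (\ref{bm}) by $m$ and sum over $m$. Since $\sum_m1/m$ diverges, we again obtain $F(\nu^+)\geq F(\nu)$.

\end{document}
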